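\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title[Inverse monoids of type $\FP_n$]{Sch\"utzenberger graphs determine which inverse monoids are $\FP_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse monoid, finitely presented, homological finiteness property, Sch\"utzenberger graph, one-relator inverse monoid.}

\begin{document}

\begin{abstract}
For every $n$, we give necessary and sufficient geometric conditions for a finitely generated inverse monoid to be of type $\FP_n$, and to be of type bi-$\FP_n$. We deduce that a finitely presented inverse monoid which is either finite $\mathscr J$-above, or special and $E$-unitary, is finitely presented as a monoid if and only if it is of type bi-$\FP_2$. The theorems of Schein and of Gray and Steinberg on free inverse monoids are special cases.
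\end{abstract}

\maketitle

An inverse monoid can have a finite presentation as an inverse monoid and yet have none as a monoid. Schein~\cite{Schein} showed that this happens already for free inverse monoids, and Gray and Steinberg~\cite{GS} found a homological reason: these monoids are not of type $\FP_2$. This leaves the problem of saying which inverse monoids do have such finiteness properties.

The purpose of this paper is to solve that problem for the properties $\FP_n$ and bi-$\FP_n$. Each filter $x$ of idempotents of an inverse monoid has an associated labelled graph $\Gamma_x$. These graphs are the Sch\"utzenberger graphs and their direct limits. The \emph{boundary} of $\Gamma_x$ is the set of vertices at which some generator cannot be read. The \emph{boundary} of $\Gamma_x\times\Gamma_y$ is the set of vertices at which some generator can be read in exactly one coordinate. Acyclicity is meant in a coarse sense, defined below.

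\begin{Thm}\label{t:main}
Let $S$ be a finitely generated inverse monoid and let $n\geq 1$.
\begin{enumerate}
\item $S$ is of type $\FP_n$ if and only if the graphs $\Gamma_x$ are uniformly $(n-1)$-acyclic relative to their boundaries.
\item $S$ is of type bi-$\FP_n$ if and only if the graphs $\Gamma_x\times\Gamma_y$ are uniformly $(n-1)$-acyclic relative to their boundaries.
\end{enumerate}
\end{Thm}

The closest earlier results treat particular classes or give obstructions. Gray and Pride~\cite{GP} characterized the Clifford monoids of type $\FP_n$. Krakulli and Pasku~\cite{KP} compared the cohomology of an inverse monoid with that of its maximal group image. Nyberg-Brodda~\cite{NB} proved that a finitely generated inverse monoid mapping onto the free monogenic inverse monoid is not of type $\FP_2$. He also proved, answering a question of Cho and Ru\v{s}kuc, that $\FP_2$ is equivalent to finite presentability for finitely generated submonoids of that monoid. Our general reference for inverse monoids is~\cite{Lawson}.

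A module is of type $\FP_n$ if it has a projective resolution that is finitely generated in degrees at most $n$. An inverse monoid $S$ is of type $\FP_n$ if the trivial left $\Z S$-module $\Z$ is; because of inversion, the side does not matter. It is of type bi-$\FP_n$ if $\Z S$ is of type $\FP_n$ over $\Z[S\times S^{\mathrm{op}}]$. Finitely presented monoids are of type bi-$\FP_2$, and bi-$\FP_n$ implies $\FP_n$; see~\cite{KO,GS1}.

In degree two the criterion is elementary. Call a set of vertices of a graph \emph{$\rho$-connected} if any two of its members are linked by a finite sequence of its members with consecutive distances at most $\rho$.

\begin{Cor}\label{c:fp2}
If a finitely generated inverse monoid is of type $\FP_2$, then there is a $\rho$ such that the boundary of every $\Gamma_x$ is $\rho$-connected. The converse holds if it is finitely presented as an inverse monoid.
\end{Cor}

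For a free inverse monoid of finite positive rank, and more generally for the Margolis--Meakin expansion~\cite{MM} of an infinite finitely generated group, the $\Gamma_x$ are the connected subgraphs of the Cayley graph that contain $1$. Delete two distant edges and take the component containing a shortest path between them. Its boundary falls into two distant parts, so none of these monoids is of type $\FP_2$. The limit graphs cannot be left out of the criterion. The direct square of the free monogenic inverse monoid has rectangles as its Sch\"utzenberger graphs, and the obstruction comes from their limits, the infinite strips.

Our second theorem is a converse to the argument of Gray and Steinberg, for two classes that contain the finitely generated free inverse monoids. A monoid is \emph{finite $\mathscr J$-above} if each element has only finitely many factors. An inverse monoid is \emph{$E$-unitary} if only idempotents map to $1$ in its maximal group image. A presentation is \emph{special} if all its relations have the form $w=1$.

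\begin{Thm}\label{t:converse}
Let $S$ be given by a finite inverse monoid presentation. Suppose either that $S$ is finite $\mathscr J$-above, or that the presentation is special and $S$ is $E$-unitary. Then $S$ is finitely presented as a monoid if and only if it is of type bi-$\FP_2$.
\end{Thm}

The second class contains every one-relator inverse monoid $\Inv\langle X\mid w=1\rangle$ with $w$ cyclically reduced, since these are $E$-unitary by a theorem of Ivanov, Margolis and Meakin~\cite{IMM}. For this class, Propositions~\ref{p:special.fp2} and~\ref{p:special.fp} express $\FP_2$ and finite presentability directly in the Cayley graph of the group. We do not know whether Theorem~\ref{t:converse} holds for all finitely presented inverse monoids. The next theorem shows that bi-$\FP_2$ cannot be replaced by any $\FP_n$, and that the first class contains infinite finitely presented monoids.

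\begin{Thm}\label{t:examples}
The inverse monoid $\Inv\langle a,b\mid aba^{-1}b^{-1}=1\rangle$ is of type $\FP_n$ for all $n$, but is not finitely presented as a monoid. For each $d\geq 2$ there is a finite $\mathscr J$-above inverse monoid that is finitely presented as a monoid and of type bi-$\FP_d$, but not of type $\FP_{d+1}$.
\end{Thm}

The proof of Theorem~\ref{t:main} combines the method of Brown's criterion for groups~\cite{Brown} with Steinberg's description of modules as sheaves on Paterson's space of filters~\cite{Paterson,St10,St14}. The new ingredient is a resolution whose stalks are relative chain complexes. The role played by distant commuting idempotents has parallels in the work of Bieri and Strebel on metabelian groups~\cite{BS} and of Cornulier on wreath products~\cite{Cornulier}.

We begin with the definitions. Throughout, $S$ is an inverse monoid with semilattice of idempotents $E$ and maximal group image $G$. It is generated as a monoid by a finite set $A=X\cup X^{-1}$, and $|s|$ is the length of a shortest word representing $s$. An \emph{$S$-set} is a set $\Omega$ with a right action of $S$ by partial bijections. We view it as a graph with an edge labelled $a\in A$ from $\omega$ to $\omega a$ whenever this is defined, the reverse edge being labelled $a^{-1}$. A word $w$ is \emph{readable} at $\omega$ if $\omega w$ is defined. A product of two $S$-sets has the diagonal action.

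A \emph{filter} is a non-empty subset $x\subseteq E$ that is closed upwards and under products; we allow $x=E$. The vertices of $\Gamma_x$ are the classes $[s]$ of elements with $ss^{-1}\in x$, where $[s]=[t]$ if $es=et$ for some $e\in x$. We put $[s]t=[st]$ whenever $stt^{-1}s^{-1}\in x$. This is a connected $S$-set, and $w$ is readable at $[1]$ if and only if $ww^{-1}\in x$. If $x$ has a least element $e$, then $\Gamma_x$ is the Sch\"utzenberger graph of $e$ (see~\cite{Stephen}), and we write $\Gamma_e$. The graph $\Gamma_E$ is the Cayley graph of $G$.

The idempotents defined at a vertex $\gamma=[s]$ form a filter $x(\gamma)$, and there is an isomorphism of $S$-sets
\begin{equation}\label{e:rebase}
\Gamma_{x(\gamma)}\longrightarrow\Gamma_x,\qquad [t]\longmapsto\gamma t.
\end{equation}
Indeed, $ft=ft'$ implies $(sfs^{-1})st=(sfs^{-1})st'$, and $est=est'$ implies $(s^{-1}es)t=(s^{-1}es)t'$, for $e,f\in E$.

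Let $\Omega$ be $\Gamma_x$, or $\Gamma_x\times\Gamma_y$, or a component of the latter. Write $\partial\Omega$ for its boundary, and $\partial_r\Omega$ for the set of vertices at distance less than $r$ from $\partial\Omega$. Thus $\omega\in\partial_r\Omega$ if and only if some word of length at most $r$ is unreadable at $\omega$ or, in the case of a product, is readable in exactly one coordinate.

For $V\subseteq\Omega$ and $1\leq r\leq\infty$ we define a labelled version $K_r(V)$ of the Rips complex. Its $i$-simplices are the tuples $(\omega;s_1,\ldots,s_i)$ with $s_j\in S$ such that the vertices $\omega s_1\cdots s_j$, for $0\leq j\leq i$, are defined and lie in $V$, and $|s_j\cdots s_k|\leq r$ for all $j\leq k$. The differential sends this simplex to
\begin{equation}\label{e:faces}
(\omega s_1;s_2,\ldots,s_i)+\sum_{j=1}^{i-1}(-1)^j(\omega;\ldots,s_js_{j+1},\ldots)+(-1)^i(\omega;s_1,\ldots,s_{i-1}).
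\end{equation}
Put
\[H_i^r(\Omega)=H_i\bigl(K_r(\Omega),K_r(\partial_r\Omega)\bigr).\]
A family of such graphs is \emph{uniformly $(n-1)$-acyclic relative to the boundaries} if for every integer $r\geq1$ there is an integer $r'\geq r$ such that $H_i^r(\Omega)\to H_i^{r'}(\Omega)$ is zero for all $\Omega$ in the family and all $0<i<n$.

\begin{Lemma}\label{l:cone}
If $\Omega$ is a graph $\Gamma_x$, or a component of $\Gamma_x\times\Gamma_y$ with empty boundary, then $K_\infty(\Omega)$ is acyclic.
\end{Lemma}
\begin{proof}
In the second case $x(\gamma)=y(\gamma')$ at any vertex $(\gamma,\gamma')$, so $\Omega\cong\Gamma_{x(\gamma)}$ by~\eqref{e:rebase}. We may therefore assume that $\Omega=\Gamma_x$. Take a finite subcomplex and write each of its vertices as $\gamma=[t_\gamma]$. Since $x$ is closed under products, there is an $e\in x$ with $et_\gamma s=et_{\gamma s}$ for every edge $(\gamma;s)$ of the subcomplex. Then
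\[(\gamma;s_1,\ldots,s_i)\longmapsto([1];et_\gamma,s_1,\ldots,s_i)\]
is a chain homotopy from the inclusion to the constant map at $[1]$.
\end{proof}

We prove the two parts of Theorem~\ref{t:main} together. In the \emph{one-sided case}, let $\Lambda=\Z S$, $B=\Z E$ and $N=\Z$, and let $\delta(s)=s$. A \emph{point} $\xi$ is a filter $x$, and $\Omega_\xi=\Gamma_x$. In the \emph{two-sided case}, let $\Lambda=\Z[S\times S]$, $B=\Z[E\times E]$ and $N=\Z S$, with $(s,t)m=smt^{-1}$, and let $\delta(s)=(s,s)$. A point $\xi$ is now a pair of filters $(x,y)$, and $\Omega_\xi=\Gamma_x\times\Gamma_y$. In both cases we must decide when $N$ is of type $\FP_n$ over $\Lambda$.

The points correspond to the ring homomorphisms $B\to\Z$, by taking the characteristic function of $x$ or of $x\times y$. The \emph{stalk} of a $B$-module $P$ at $\xi$ is $P_\xi=\Z\otimes_BP$, formed using this homomorphism.

\begin{Lemma}\label{l:stalks}
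Taking stalks is exact, and a homomorphism of $B$-modules is zero if it is zero on every stalk. Moreover, $\Lambda_\xi\cong\Z\Omega_\xi$ as right $\Lambda$-modules, where undefined products are read as $0$.
\end{Lemma}
\begin{proof}
The ring of a finite semilattice is a direct product of copies of $\Z$. Hence $B$ is the ring of locally constant integer-valued functions on the compact space of points. The stalk $P_\xi$ is the direct limit of the summands $\theta P$, over the idempotents $\theta\in B$ with $\theta(\xi)=1$. This gives exactness. If $p\in P$ vanishes in every stalk, then by compactness it is annihilated by finitely many idempotents whose supports cover the space. So $p=0$, which gives the second assertion.

Finally, $(\Z S)_x$ is obtained from $\Z S$ by setting $es=s$ for $e\in x$ and $es=0$ for $e\in E\setminus x$. The result is $\Z\Gamma_x$. The two-sided case follows by taking tensor products.
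\end{proof}

\begin{Prop}\label{p:resolution}
There is a sequence $Q^1\to Q^2\to\cdots$ of non-negative chain complexes of finitely generated projective $\Lambda$-modules with the following properties.
\begin{enumerate}
\item The stalk $Q^r_\xi$ is the chain complex of the pair $(K_r(\Omega_\xi),K_r(\partial_r\Omega_\xi))$, and the maps between these stalks are induced by inclusion.
\item The direct limit $Q$ is a resolution of $N$, and each $H_0(Q^r)\to N$ is an isomorphism.
\end{enumerate}
\end{Prop}
\begin{proof}
For $e\in E$, put $\eta(e)=e$ in the one-sided case and $\eta(e)=1-((e,1)-(1,e))^2$ in the two-sided case. Then
\[\theta_r=\prod_{|s|\leq r}\eta(ss^{-1})\]
is an idempotent of $B$. Acting on the right of $\Z\Omega_\xi$, it annihilates the vertices of $\partial_r\Omega_\xi$ and fixes all others.

Let $\sigma=(s_1,\ldots,s_i)$ satisfy $|s_j\cdots s_k|\leq r$ for all $j\leq k$. There are finitely many such tuples for each $i$ and $r$. Write $t_j=s_1\cdots s_j$, with $t_0=1$, and define idempotents of $B$ by
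\[\varphi_\sigma=\delta(t_it_i^{-1}),\qquad
\psi_{\sigma,r}=\varphi_\sigma\prod_{j=0}^i\bigl(1-\delta(t_j)\theta_r\delta(t_j^{-1})\bigr).\]
The first fixes $\omega$ if $(\omega;\sigma)$ is a simplex of $K_r(\Omega_\xi)$, and annihilates it otherwise. The second does the same for $K_r(\partial_r\Omega_\xi)$.

Let $F_i^r=\bigoplus_\sigma\Lambda\varphi_\sigma$, and write $(\lambda;\sigma)$ for an element of the summand indexed by $\sigma$. Define a differential by~\eqref{e:faces}, with $\lambda$ in place of $\omega$ and $\lambda\delta(s_1)$ in place of $\omega s_1$. Each term lies in the required summand, because
\[s_1(s_2\cdots s_i)(s_2\cdots s_i)^{-1}=t_it_i^{-1}s_1\quad\text{and}\quad t_it_i^{-1}\leq t_{i-1}t_{i-1}^{-1}.\]
By Lemma~\ref{l:stalks}, $F^r_\xi$ is the chain complex of $K_r(\Omega_\xi)$. The direct summands $D_i^r=\bigoplus_\sigma\Lambda\psi_{\sigma,r}$ have the chains of $K_r(\partial_r\Omega_\xi)$ as their stalks. The maps $D_i^r\to F^r_{i-1}/D^r_{i-1}$ and $D_i^r\to F_i^{r+1}/D_i^{r+1}$ vanish on stalks, so they vanish. Hence $Q^r=F^r/D^r$ defines a sequence of complexes of finitely generated projectives satisfying (1).

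If a component of $\Omega_\xi$ has non-empty boundary, then each of its simplices lies in $K_r(\partial_r\Omega_\xi)$ for large $r$. It therefore contributes nothing to $Q_\xi$. The other components contribute acyclic complexes, by Lemma~\ref{l:cone}. Thus $H_i(Q)=0$ for $i>0$. The stalks of $H_0(Q^r)$ and of $H_0(Q)$ are both free abelian on the components with empty boundary, so $H_0(Q^r)\to H_0(Q)$ is an isomorphism.

The module $H_0(Q)$ has one generator $v$ and the defining relations
\[\theta_rv=v\quad(r\geq1),\qquad\delta(s)v=\delta(ss^{-1})v\quad(s\in S).\]
These hold for $1\in N$, so $v\mapsto1$ gives a surjection $H_0(Q)\to N$. In the one-sided case $e\theta_r=\theta_r$ for $e\in E$ and large $r$. Hence $ev=v$, and then $sv=v$ for all $s$, so the surjection is an isomorphism. In the two-sided case $(e,1)\theta_r=(1,e)\theta_r$ for large $r$, so $(e,1)v=(1,e)v$. It follows that $(t,t)v=(tt^{-1},1)v$, and
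\[(1,t)v=(1,t)(t^{-1}t,1)v=(t^{-1},1)(t,t)v=(t^{-1},1)v.\]
Thus the elements $(s,1)v$ span $H_0(Q)$, and they map to the basis $S$ of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The Bieri--Eckmann criterion~\cite{BE} says that $N$ is of type $\FP_n$ if and only if, for every set $I$, the natural map $\Lambda^I\otimes_\Lambda N\to N^I$ is an isomorphism and $\operatorname{Tor}_i^\Lambda(\Lambda^I,N)=0$ for $0<i<n$. Here $\Lambda^I$ is the direct product. Since $Q$ is a flat resolution and each $Q^r_i$ is finitely generated projective,
\[\operatorname{Tor}_i^\Lambda(\Lambda^I,N)=\varinjlim_rH_i(\Lambda^I\otimes_\Lambda Q^r)=\varinjlim_rH_i(Q^r)^I.\]
For $i=0$ this is $N^I$, as required. For $i>0$ it vanishes for all $I$ if and only if each $H_i(Q^r)$ maps to zero in some $H_i(Q^{r'})$. (For necessity, take $I=H_i(Q^r)$ and consider the family of all its elements.) By Lemma~\ref{l:stalks} and Proposition~\ref{p:resolution}, that map is zero if and only if $H_i^r(\Omega_\xi)\to H_i^{r'}(\Omega_\xi)$ is zero for every $\xi$.
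\end{proof}

Next we specialize to degree two.

\begin{Lemma}\label{l:connected}
If $S$ is of type $\FP_2$, there is a $\rho$ such that every $\partial\Gamma_x$ is $\rho$-connected. If $S$ is of type bi-$\FP_2$, there is a $\rho$ such that the boundary of every component of every $\Gamma_x\times\Gamma_y$ is $\rho$-connected.
\end{Lemma}
\begin{proof}
Apply Theorem~\ref{t:main} with $r=1$. A path between two boundary vertices gives a class in $H_1^1(\Omega)$ that dies in $H_1^{r'}(\Omega)$. Its ends therefore lie in the same component of $K_{r'}(\partial_{r'}\Omega)$, and we may take $\rho=3r'$.
\end{proof}

Until Theorem~\ref{t:converse} is proved, we assume that $S=\Inv\langle X\mid u_j=v_j\rangle$ with finitely many relations, whose sides have length at most $\ell$. The following is a homological form of the simple connectivity of Sch\"utzenberger complexes~\cite{St03}.

\begin{Lemma}\label{l:cycles}
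The first homology group of the graph $\Gamma_x$ is generated by the closed paths labelled $u_jv_j^{-1}$.
\end{Lemma}
\begin{proof}
Let $w$ label a closed path at $\gamma$. By~\eqref{e:rebase}, $ew=e$ for some $e\in x(\gamma)$. Let $z$ be a word for $e$. We can transform $zw$ into $z$ by the defining relations and the identities $pp^{-1}p=p$ and $pp^{-1}qq^{-1}=qq^{-1}pp^{-1}$. Every intermediate word represents $e$, and so labels a closed path at $\gamma$. The identities do not change the homology class of this path. A defining relation changes it by a cycle of the stated form.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fp2}]
Only the converse remains. Let $r\geq\max(2,\ell,\rho)$. If $w$ is a word of length at most $r$, then an edge $(\gamma;w)$ of $K_r(\Gamma_x)$ is homologous to the sum of the edges given by its letters. If $e\in E$, then an edge $(\gamma;e)$ is the boundary of $(\gamma;e,e)$. In particular, $(\gamma;a)+(\gamma a;a^{-1})$ is a boundary. So $H_1(\Gamma_x)$ maps onto $H_1(K_r(\Gamma_x))$, and the generators in Lemma~\ref{l:cycles} map to zero. Thus $H_1(K_r(\Gamma_x))=0$. Since $K_r(\partial_r\Gamma_x)$ is connected or empty, $H_1^r(\Gamma_x)=0$, and Theorem~\ref{t:main} applies.
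\end{proof}

We turn now to finite presentability. Fix $k\geq3\ell+3$, to be enlarged later. Let $T$ be the finitely presented monoid with generators $A$ and all relations that hold in $S$ and have sides of length at most $k$. Write $u\approx v$ if two words are equal in $T$. Note that $u\approx v$ implies $u^{-1}\approx v^{-1}$. We want to show that $T=S$ for suitable $k$. Although $T$ need not be an inverse monoid, it is an $S$-set.

\begin{Lemma}\label{l:action}
For $t\in T$ and $a\in A$, put $t*a=ta$ if $taa^{-1}=t$, and leave $t*a$ undefined otherwise. This makes $T$ an $S$-set.
\end{Lemma}
\begin{proof}
The letters $a$ and $a^{-1}$ act by mutually inverse partial bijections. Let $u=v$ be a defining relation, read in either direction, and suppose that $t*u$ is defined. Then $t=tuu^{-1}$. For each prefix $pa$ of $v$, the relation $uu^{-1}paa^{-1}=uu^{-1}p$ holds in $S$ and is short enough to hold in $T$. Hence $tpaa^{-1}=tp$. So $t*v$ is defined, and it equals $tv=tu$.
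\end{proof}

Call a word $w$ \emph{reversible} if $w*w^{-1}$ is defined, or equivalently if $w*(w^{-1}w)$ is defined. This depends only on the image of $w$ in $T$. Green's relations below always refer to $S$.

\begin{Lemma}\label{l:reversible}
Let $u$ and $v$ be words.
\begin{enumerate}
\item If $v*s$ is defined, then so is $uv*s$. In particular, if $v$ is reversible and $uv\gL v$, then $uv$ is reversible.
\item If $u$ is reversible and $uv\gR u$, then $uv$ is reversible. If also $v$ is idempotent in $S$, then $uv\approx u$.
\item If $u=v$ in $S$, and $u$ and $v^{-1}$ are reversible, then $u\approx v$.
\item Words of length at most $(k-1)/2$ are reversible.
\end{enumerate}
Consequently, $T=S$ if all words are reversible.
\end{Lemma}
\begin{proof}
Item (1) holds because the equation $taa^{-1}=t$ is preserved by left multiplication. In (2) we have $u^{-1}u\leq vv^{-1}$, so $u*v$ is defined and equals $uv$. Hence $uv*v^{-1}=u$, and both claims follow. In (3), item (2) gives $u\approx uv^{-1}v$ and $v^{-1}\approx v^{-1}vu^{-1}$. Inverting the second gives $v\approx uv^{-1}v$. For (4), the relations $wpaa^{-1}=wp$, with $pa$ a prefix of $w^{-1}$, hold in $S$ and have sides of length at most $k$.
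\end{proof}

\begin{Prop}\label{p:finite.above}
If $S$ is finite $\mathscr J$-above and of type bi-$\FP_2$, then $S$ is finitely presented as a monoid.
\end{Prop}
\begin{proof}
Take $\rho$ from Lemma~\ref{l:connected}, and let $k\geq2\rho+4$. Suppose that some word is not reversible. Choose a $\mathscr J$-class $J$ maximal among those containing the image of such a word. Call $s\in S$ \emph{good} if it lies strictly $\mathscr J$-above $J$. By Lemma~\ref{l:reversible}(3), a good element $s$ has a unique preimage $\hat s$ in $T$.

As in a finite monoid, $uv\mathrel{\mathscr J}u$ implies $uv\gR u$, and dually; to see this, factor out the ideal of elements that are not factors of $u$. In particular, an idempotent strictly above an idempotent of $J$ is good.

Let $uc$, with $c\in A$, be a shortest word over $J$ that is not reversible. Both $u$ and $c$ are reversible, so both are good by Lemma~\ref{l:reversible}(1) and~(2). Put $f=u^{-1}ucc^{-1}\in J$. We prove the following claim by induction on $g$ in the finite poset of idempotents above $f$.

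\smallskip
\emph{If $e_1,e_2\in E$ satisfy $f<e_1,e_2\leq g$ and $e_1e_2=f$, then $\hat e_1\hat e_2$ is reversible.}
\smallskip

Consider the component of $([1],[1])$ in $\Gamma_{e_1}\times\Gamma_{e_2}$. A word for $e_1$ is readable at this vertex in the first coordinate but not in the second. So at some vertex of the component a letter is readable in the first coordinate only. Similarly, at some vertex a letter is readable in the second coordinate only. Since the boundary is $\rho$-connected, vertices of these two kinds occur within distance $\rho$ of each other. Thus there are words $p,q$, with $q$ of length at most $\rho$, and letters $a,b$ such that $pa$ is readable at $[1]$ in $\Gamma_{e_1}$ only, and $pqb$ in $\Gamma_{e_2}$ only. Put
\[g_1=g(pa)(pa)^{-1},\qquad g_2=g(pqb)(pqb)^{-1},\qquad h=g_1g_2.\]
Then $e_i\leq g_i<g$ and $h\geq f$. The $g_i$ are good, and $\hat e_1\hat e_2=\hat e_1\hat g_1\hat g_2\hat e_2$.

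Suppose first that $h>f$, so that $\hat e_1\hat e_2=\hat e_1\hat h\hat e_2$. If $e_1h>f$, apply the inductive hypothesis to $e_1h$ and $e_2$, which lie below $g_2$. If $e_1h=f$, apply it to $e_1$ and $h$, which lie below $g_1$, and then use Lemma~\ref{l:reversible}(2).

Now suppose that $h=f$. Let $s$ be a word for $gp$, and put $\alpha=aa^{-1}$ and $\beta=qbb^{-1}q^{-1}$. The elements $s\alpha\gR g_1$ and $s\beta\gR g_2$ are good, so $s\alpha s^{-1}s\approx s\alpha$ and $s\beta s^{-1}s\approx s\beta$. Also $\alpha\beta\approx\beta\alpha$, by the choice of $k$. Therefore in $T$ we have
\[\hat g_1\hat g_2=s\alpha s^{-1}s\beta s^{-1}=s\alpha\beta s^{-1}=s\beta\alpha s^{-1}=\hat g_2\hat g_1.\]
By Lemma~\ref{l:reversible}(1), both $g_1$ and $g_2$ are defined at this element of $T$, and hence so is $f$. So $\hat g_1\hat g_2$ is reversible. Then $\hat e_1\hat g_1\hat g_2\hat e_2$ is reversible by Lemma~\ref{l:reversible}(1) and~(2). This proves the claim.

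Apply the claim with $g=1$, $e_1=u^{-1}u$ and $e_2=cc^{-1}$. In $T$ we have $uc=u\hat e_1\hat e_2c$, which is reversible by Lemma~\ref{l:reversible}(1) and~(2). This is a contradiction.
\end{proof}

Next suppose that $S=\Inv\langle X\mid u_j=1\rangle$ is special and $E$-unitary, and let $\Gamma$ be the Cayley graph of $G$. In an $E$-unitary inverse monoid, $\mathscr R$-related elements with the same image in $G$ are equal. So each $\Gamma_x$ embeds in $\Gamma$.

Call a connected subgraph of $\Gamma$ \emph{closed} if it contains the paths labelled $u_j$ starting at each of its vertices. Every $\Gamma_x$ is closed. Conversely, a closed subgraph containing $1$ is an $S$-set. If $x$ is the filter of idempotents defined at $1$, then the same words are readable at $1$ in this subgraph and in $\Gamma_x$, so the two coincide. Thus the closed subgraphs are the translates of the $\Gamma_x$.

Write $\cl p$ for the least closed subgraph containing a path $p$. It is a translate of the Sch\"utzenberger graph of the label of $p$. Two paths with the same endpoints therefore have equal labels in $S$ if and only if they have the same closure. A connected union of closed subgraphs is closed, so for non-empty $p$ the graph $\cl p$ is the union of the $\cl\varepsilon$ over the edges $\varepsilon$ of $p$.

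Say that an edge $\varepsilon$ \emph{forces} an edge $\varepsilon'$ if $\varepsilon'$ lies in $\cl\varepsilon$. This is a preorder on unoriented edges, and we call two edges \emph{equivalent} if each forces the other. Distances between edges are measured between nearest endpoints.

\begin{Prop}\label{p:special.fp2}
The monoid $S$ is of type $\FP_2$ if and only if there is a $\rho$ such that any two edges $\varepsilon_1,\varepsilon_2$ of $\Gamma$ are forced, respectively, by two edges at distance at most $\rho$.
\end{Prop}
\begin{proof}
Suppose that $S$ is of type $\FP_2$, and take $\rho$ from Corollary~\ref{c:fp2}. Let $C_i$ be the set of edges forcing $\varepsilon_i$, and let $p$ be a shortest path from $C_1$ to $C_2$. We may assume that $p$ is non-empty. Delete the edges of $C_1\cup C_2$ from $\Gamma$, and let $\Omega$ be the component containing $p$. No edge of $\Omega$ forces a deleted edge, so $\Omega$ is closed. Each vertex of $\partial\Omega$ lies on an edge of $C_1$ or of $C_2$, and both kinds occur. Hence $C_1$ and $C_2$ come within distance $\rho$.

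Conversely, suppose that the condition holds. Let $\Omega\neq\Gamma$ be closed, and let $C$ be the set of edges outside $\Omega$. Any edge forcing a member of $C$ lies in $C$. The forcing relation is generated by steps from an edge to a relator path starting at one of its endpoints. So any two edges of $C$ are linked within $C$ by steps of length at most $\lambda=\max(\rho,\ell)$. The subgraph $W$ of $\Gamma$ spanned by the vertices within distance $\lambda$ of $C$ is therefore connected. It contains $\partial\Omega$.

Put $\mu=\lambda+\ell+1$. Suppose that $\partial\Omega$ splits into non-empty sets $V_0$ and $V_1$ at distance more than $2\mu$ in $\Omega$. Let $\phi$ be the characteristic function of the $\mu$-neighbourhood of $V_1$ in $\Omega$, and extend its coboundary by zero to a $1$-cochain $z$ on $\Gamma$. The endpoints of an edge in the support of $z$ are at distance at least $\mu$ from $\partial\Omega$. So all paths of length at most $\mu$ starting at them stay in $\Omega$. It follows that $z$ vanishes on $W$ and sums to zero around every relator path of $\Gamma$. Hence $z$ is the coboundary of a function on $G$, which we may take to extend $\phi$. This function is constant on $W$, although it is $0$ on $V_0$ and $1$ on $V_1$. The contradiction shows that $\partial\Omega$ is $2\mu$-connected, and Corollary~\ref{c:fp2} applies.
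\end{proof}

Call a path of length at least two \emph{critical} if its first edge is forced by no later edge of the path, and its last edge by no earlier one.

\begin{Prop}\label{p:special.fp}
The following are equivalent.
\begin{enumerate}
\item $S$ is finitely presented as a monoid.
\item $S$ is of type bi-$\FP_2$.
\item There is a $\rho$ such that, for every critical path $w=\varepsilon_1p\varepsilon_2$, some edge equivalent to $\varepsilon_1$ is joined to some edge equivalent to $\varepsilon_2$ by a path of length at most $\rho$ in $\cl w$.
\end{enumerate}
\end{Prop}
\begin{proof}
We know that (1) implies (2). Assume (2), and take $\rho$ from Lemma~\ref{l:connected}. We may suppose that $p$ is non-empty. Since $w$ is critical, any edge of $\cl w$ that forces $\varepsilon_i$ is itself forced by $\varepsilon_i$. Delete from $\cl w$ all edges equivalent to $\varepsilon_1$ or $\varepsilon_2$. The component $\Omega$ containing $p$ is then closed. The diagonal copy of $\Omega$ is a component of $\Omega\times\cl w$. Its boundary consists of the vertices of $\Omega$ that lie on deleted edges, and this includes both ends of $p$. The boundary is $\rho$-connected, so (3) follows.

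Assume (3). Choose $\kappa$ so that, for every edge $\varepsilon$, each vertex of $\cl\varepsilon$ within distance $\rho$ of $\varepsilon$ in $\Gamma$ starts a path in $\cl\varepsilon$ of length at most $\kappa$ with last edge $\varepsilon$. This is possible because there are finitely many such pairs up to translation. Take $k$ so large that words of length at most $\rho+\kappa+1$ are reversible. We use the same symbol for a path and its label.

Suppose that $w$ is a shortest word that is not reversible. By Lemma~\ref{l:reversible}(1) and~(2), $w=\varepsilon_1p\varepsilon_2$ is critical. Put $u=\varepsilon_1p$, $Y_1=\cl u$ and $Y_2=\cl{\varepsilon_2}$. By Lemma~\ref{l:cycles}, the first homology of $\cl w=Y_1\cup Y_2$ is generated by relator paths, each of which lies in $Y_1$ or in $Y_2$. The Mayer--Vietoris sequence shows that $Y_1\cap Y_2$ is connected.

Take edges $\varepsilon_i'$ equivalent to $\varepsilon_i$, and a path joining them, as in (3). Let $q$ be the initial segment of this path up to its first vertex $m$ in $Y_2$. With $\varepsilon_1'$ suitably oriented, $\varepsilon_1'q$ is a path in $Y_1$. Now choose:
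\begin{itemize}
\item a path $q_1$ in $Y_1$ from the end of $u$ to the start of $\varepsilon_1'$;
\item a path $q_2$ in $Y_1\cap Y_2$ from $m$ to the end of $u$;
\item a path $z$ in $Y_2$ from $m$, of length at most $\kappa$, with last edge $\varepsilon_2'$;
\item a path $z'$ in $Y_2$ from the end of $z$ to the end of $w$.
\end{itemize}
The closed path $q_1\varepsilon_1'qq_2$ lies in $Y_1$ and has an idempotent label. Since $u$ is reversible, $u\approx uq_1\varepsilon_1'qq_2$. The paths $zz'$ and $q_2\varepsilon_2$ have the same endpoints and the same closure $Y_2$. Both $zz'$ and $\varepsilon_2^{-1}q_2^{-1}$ are reversible by Lemma~\ref{l:reversible}(2), so $zz'\approx q_2\varepsilon_2$. Therefore
\[w\approx uq_1v,\qquad\text{where } v=\varepsilon_1'qzz'.\]

The word $\varepsilon_1'qz$ is short enough to be reversible, and $z'$ lies in its closure. So $v$ is reversible. So is $v'=p\varepsilon_2$, by minimality of $w$. By Lemma~\ref{l:reversible}(1), both $v^{-1}v$ and $(v')^{-1}v'$ are defined at $w\in T$. Their product is $w^{-1}w$, because $\cl v\cup\cl{v'}=\cl w$. Hence $w$ is reversible, a contradiction. Thus $T=S$.
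\end{proof}

Propositions~\ref{p:finite.above} and~\ref{p:special.fp} together prove Theorem~\ref{t:converse}. It remains to treat the examples. Their graphs lie in Euclidean space, and the next lemma lets us compute with ordinary homology there.

\begin{Lemma}\label{l:euclid}
Let $S$ be any finitely generated $E$-unitary inverse monoid. Consider a family of graphs $\Omega$, each a $\Gamma_x$ or a component of a $\Gamma_x\times\Gamma_y$, together with embeddings of their vertex sets $\Omega\subseteq\Pi\subseteq\R^d$. Suppose that, with constants independent of $\Omega$, the graph metric is bi-Lipschitz equivalent to the Euclidean one, $\Pi$ lies in a bounded neighbourhood of $\Omega$, and $\Pi$ is a Lipschitz retract of $\R^d$.

Let $\Pi_r$ be the open $r$-neighbourhood of $\partial\Omega$ in $\Pi$. Then $H_i^r(\Omega)$ may be replaced by $H_i(\Pi,\Pi_r)$ in the definition of uniform acyclicity.
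\end{Lemma}
\begin{proof}
We first show that the contraction in Lemma~\ref{l:cone} is uniform. Let $V\subseteq\Omega$ have diameter at most $r$, and fix $\omega_0\in V$. Write each $\omega\in V$ as $\omega_0t_\omega$ with $|t_\omega|\leq r$. Let $e$ be the product of the $uu^{-1}$ over all words $u$ of length at most $2r$ that are readable at $\omega_0$. For an edge $(\omega;s)$ of $K_r(V)$, the elements $et_\omega s$ and $et_{\omega s}$ are $\mathscr R$-related to $e$ and have the same image in $G$. So they are equal. Coning to $\omega_0$ as before shows that every reduced cycle of $K_r(V)$ bounds in $K_{r'}(V)$, where $r'$ depends only on $r$.

Similarly, a reduced singular cycle of bounded diameter in $\Pi$ bounds a chain of bounded diameter: cone it off in $\R^d$ and retract. We may compute the homology of $(\Pi,\Pi_r)$ using only singular simplices of diameter at most $r$.

These two filling properties allow the usual construction by induction on the degree. Send each vertex of $\Omega$ to itself, and each point of $\Pi$ to a nearest vertex. Extend to chain maps in both directions in degrees at most $n$, and construct chain homotopies from their composites to the inclusions. At each stage, supports move by a bounded distance and $r$ is replaced by a larger number, with bounds independent of $\Omega$. So, after a further uniform increase of $r$, the maps and homotopies respect the neighbourhoods of $\partial\Omega$. Hence one of the two direct systems is uniformly trivial if and only if the other is.
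\end{proof}

\begin{Prop}\label{p:commutator}
The inverse monoid $\Inv\langle a,b\mid aba^{-1}b^{-1}=1\rangle$ is of type $\FP_n$ for all $n$, but not of type bi-$\FP_2$.
\end{Prop}
\begin{proof}
The relator is cyclically reduced, so the monoid is $E$-unitary, with $G=\Z^2$. The closed subgraphs are the full subgraphs on the non-empty sets $\Omega$ with $\Omega+\N^2=\Omega$, where $0\in\N$. Their graph metric is the $\ell^1$-metric. Put $\Pi=\Omega+[0,\infty)^2$. Sliding in the direction $(1,1)$ gives a uniformly Lipschitz retraction onto $\Pi$, so Lemma~\ref{l:euclid} applies.

If $\Omega=\Z^2$, then $\Pi$ is contractible and $\Pi_r$ is empty. Otherwise each line of slope one meets the frontier $F$ of $\Pi$ exactly once, so $\Pi\cong F\times[0,\infty)$. The set $\partial\Omega$ lies in $F$ and comes within distance two of each point of $F$. We may therefore replace $\Pi_r$ by $F\times[0,r)$, and the relative homology then vanishes. Theorem~\ref{t:main} gives the first assertion.

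The path labelled $a^mb^{-m}$ from $(0,m)$ to $(m,0)$ is critical. The edges equivalent to its first edge are incident with $(0,m)$, and those equivalent to its last edge are incident with $(m,0)$. So condition (3) of Proposition~\ref{p:special.fp} fails.
\end{proof}

Our last examples replace the intervals that serve as Munn trees in rank one by simplices. For $d\geq1$ and distinct $i,j\in\{0,\ldots,d\}$, let $a_{ij}$ be the partial bijection of $\N^{d+1}$ that moves one unit from coordinate $i$ to coordinate $j$. It is defined when coordinate $i$ is positive, and $a_{ij}^{-1}=a_{ji}$. Let $M_d$ be the inverse monoid generated by these maps. Then $M_1$ is the free monogenic inverse monoid.

\begin{Prop}\label{p:simplex}
The monoid $M_d$ is finite $\mathscr J$-above and finitely presented as an inverse monoid. It is of type bi-$\FP_d$, but not of type $\FP_{d+1}$.
\end{Prop}
\begin{proof}
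Each element is a translation restricted to a set $c+\N^{d+1}$, so $M_d$ is $E$-unitary. Every $c\in\N^{d+1}$ occurs. The filters therefore correspond to the vectors $c\in(\N\cup\{\infty\})^{d+1}$, and their graphs have vertex sets
\[\Gamma_c=\Bigl\{v\in\Z^{d+1}:\ \sum_iv_i=0,\ v_i\geq-c_i\text{ for all }i\Bigr\}.\]
The graph metric is half the $\ell^1$-metric. Passing from an element to a factor does not increase $\sum_ic_i$, and only finitely many elements have a given sum. Hence $M_d$ is finite $\mathscr J$-above.

Let $M'$ be the inverse monoid defined by all relations of $M_d$ with sides of length at most three, and let $\Omega$ be an $M'$-set. Suppose that $c$ is finite and that $\phi\colon\Gamma_c\to\Omega$ is a morphism of labelled graphs. Let $\Phi$ be the facet $v_i=-c_i$, and suppose that some $a_{ij}$ is readable at some vertex of $\phi(\Phi)$. We show that $\phi$ extends to the simplex obtained by increasing $c_i$ by one.

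The facet $\Phi$ is connected, and for $k,l\neq i$ we have the relations
\[a_{ij}a_{ji}=a_{ik}a_{ki},\qquad a_{ij}a_{ji}a_{kl}=a_{kl}a_{ij}a_{ji}.\]
So every $a_{ij}$ is readable at every vertex of $\phi(\Phi)$. Each new vertex has the form $va_{ij}$ with $v\in\Phi$, and we send it to $\phi(v)a_{ij}$. This is well defined: another expression $v'a_{ik}$ has $v'=va_{kj}$, and $a_{kj}a_{ik}=a_{kj}a_{jk}a_{ij}$. If an edge labelled $a_{jl}$ leaves a new vertex, that vertex can be written as $va_{ij}$ with the same $j$. The edge is preserved if $l=i$, and also if $l\neq i$, since then $a_{ij}a_{jl}=a_{il}$.

By induction on the length of a word $w$, whenever $w$ is readable at $\omega\in\Omega$ its Sch\"utzenberger graph in $M_d$ maps to $\Omega$, with the base vertex going to $\omega$. So words that are equal in $M_d$ act identically on every $M'$-set. Thus $M'=M_d$, by the Wagner--Preston theorem.

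By~\eqref{e:rebase}, every component of a product of two of our graphs is isomorphic to the component of $(0,0)$ in some $\Gamma_c\times\Gamma_{c'}$. This component is $\Gamma_m$, where $m_i=\min(c_i,c_i')$. Its boundary is the union of the facets $v_i=-m_i$ for $i$ in $I=\{i:c_i\neq c_i'\}$. Apply Lemma~\ref{l:euclid}, with $\Pi$ the convex set of real solutions of the conditions defining $\Gamma_m$. We may replace $\Pi_r$ by
\[U_r=\bigcup_{i\in I}\{v\in\Pi:v_i+m_i<r\}.\]
The sets in this union are convex and relatively open, and any $d$ or fewer of them have a common point. By the nerve theorem, $U_r$ is empty or $(d-2)$-acyclic. Hence $H_j(\Pi,U_r)=0$ for $0<j<d$, and $M_d$ is of type bi-$\FP_d$ by Theorem~\ref{t:main}(2).

Finally, consider a single graph $\Gamma_c$ with $c$ finite. Here $\Pi$ is a simplex and the boundary consists of all $d+1$ facets. Given $r'\geq r$, choose $c$ with $\sum_ic_i>(d+1)r'$. Then $H_d(\Pi,U_r)\to H_d(\Pi,U_{r'})$ is an isomorphism of infinite cyclic groups. By Theorem~\ref{t:main}(1), $M_d$ is not of type $\FP_{d+1}$.
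\end{proof}

For $d\geq2$ the monoid $M_d$ is finitely presented by Theorem~\ref{t:converse}, so Propositions~\ref{p:commutator} and~\ref{p:simplex} establish Theorem~\ref{t:examples}.

\end{document}
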